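\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spectral conditions for frequently hypercyclic subspaces]{Spectral conditions for the existence of frequently hypercyclic subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the absence of a frequently hypercyclic subspace imposes a rigid structure on the eigenvalues of an arbitrary frequently hypercyclic operator on a Banach space. In particular, an operator satisfying the Frequent Hypercyclicity Criterion has such a subspace unless its generalized kernel is dense and every point of the open unit disc is an eigenvalue of finite multiplicity. Hence every injective operator satisfying this criterion has a frequently hypercyclic subspace. In contrast, we construct an invertible frequently hypercyclic operator on Hilbert space which has none. We also characterize the adjoint multipliers of the Hardy and Bergman spaces with a frequently hypercyclic subspace, by an angular derivative condition on the symbol.
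\end{abstract}

\maketitle

\section{Introduction}

In what follows, $X$ is a complex Banach space, separable and of infinite dimension, and $L(X)$ is the algebra of bounded operators on $X$. We write $\D$ for the open unit disc and $\T$ for the unit circle.

A vector $x$ is \emph{hypercyclic} for $T\in L(X)$ when its orbit $\{T^nx:n\ge0\}$ is dense. Following Bayart and Grivaux~\cite{BG}, it is \emph{frequently hypercyclic} when its orbit visits each non-empty open set $U$ with positive lower density, that is,
\[\liminf_{N\to\infty}\frac{\#\{0\le n\le N:T^nx\in U\}}{N+1}>0.\]
An operator having such a vector is given the same name; see~\cite{BM,GP} for background. Most of the classical examples satisfy the \emph{Frequent Hypercyclicity Criterion}~\cite{BG,BGE07}: there are a dense set $X_0\subset X$ and a map $S:X_0\to X_0$ with $TS=I$ such that $\sum_nT^ny$ and $\sum_nS^ny$ converge unconditionally for all $y\in X_0$.

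A \emph{(frequently) hypercyclic subspace} is a closed subspace of infinite dimension whose non-zero vectors are all (frequently) hypercyclic. For hypercyclic subspaces, the question of existence is settled by the essential spectrum $\sigma_e(T)$. The next theorem is due to Gonz\'alez, Le\'on-Saavedra and Montes-Rodr\'iguez under the Hypercyclicity Criterion, which every frequently hypercyclic operator satisfies (see~\cite{GP}), and to Barbosa in general.

\begin{theorem}[\cite{GLM,Barbosa}]\label{thm:GLM}
A hypercyclic operator $T\in L(X)$ has a hypercyclic subspace if and only if $\sigma_e(T)\cap\overline\D\ne\emptyset$.
\end{theorem}

Frequently hypercyclic subspaces are much less understood. The basic existence result was obtained by Bonilla and Grosse-Erdmann for $A=\Z_+$, and by Menet for general $A$.

\begin{theorem}[\cite{BGE12,Menet}]\label{thm:M0}
Let $T\in L(X)$ satisfy the Frequent Hypercyclicity Criterion. If $T^n$ tends pointwise to $0$ on a closed infinite-dimensional subspace as $n\to\infty$ along a set $A$ of positive lower density, then $T$ has a frequently hypercyclic subspace.
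\end{theorem}

To apply this theorem, one has to produce the subspace. It is at hand when some point of $\D$ is an eigenvalue of infinite multiplicity, and this is the only spectral condition that we are aware of in the literature. In other cases the subspace has been built from the particular form of the operator, as for certain unilateral shifts~\cite{Menet} and for the bilateral shifts on $\ell^p(\Z)$~\cite{BesMenet}.

The condition of Theorem~\ref{thm:GLM} is not sufficient. Answering a question from~\cite{BGE12}, Menet~\cite{Menet} found a frequently hypercyclic weighted backward shift on $\ell^p$ with a hypercyclic subspace and without a frequently hypercyclic one. Bayart, Ernst and Menet~\cite{BEM} then showed that non-constant polynomials in the differentiation operator behave in the same way on the space of entire functions. All these counterexamples resemble a unilateral backward shift of finite multiplicity. This leads to the following problem.\\

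\noindent\emph{\textbf{Problem}: What can be said about an arbitrary frequently hypercyclic operator with no frequently hypercyclic subspace? Must it resemble a backward shift?}\\

Our main result answers this problem at the level of eigenvalues. It does not assume any criterion. A \emph{Blaschke set} is a subset $\{\mu_j\}$ of $\D$, possibly finite or empty, with $\sum_j(1-|\mu_j|)<\infty$.

\begin{theorem}\label{thm:main}
Let $T\in L(X)$ be frequently hypercyclic, with no frequently hypercyclic subspace. Then all the eigenvalues of $T$ in $\overline\D$ have finite multiplicity, and there is an integer $m\ge0$ such that:
\begin{enumerate}[\upshape (1)]
\item $\dim\ker(T-\mu)\ge m$ for every $\mu\in\D$, with equality outside a Blaschke set;
\item for Lebesgue almost every $\lambda\in\T$,
\[\dim\ker(T-\lambda)\le m\quad\text{and}\quad \ker(T-\lambda)\subset\overline{\bigcup_{n\ge1}\ker T^n}.\]
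\end{enumerate}
\end{theorem}

Thus, either every point of $\D$ is an eigenvalue, or the eigenvalues in $\overline\D$ are confined to a Blaschke set and a null subset of $\T$. The second alternative is excluded for the usual frequently hypercyclic operators, and we obtain existence results in which no subspace has to be exhibited.

\begin{corollary}\label{cor:main}
Let $T\in L(X)$ be frequently hypercyclic.
\begin{enumerate}[\upshape (1)]
\item If the eigenvalues of $T$ in $\T$ form a set of positive measure and some point of $\D$ is not an eigenvalue, then $T$ has a frequently hypercyclic subspace.
\item If $T$ satisfies the Frequent Hypercyclicity Criterion and has no frequently hypercyclic subspace, then $\bigcup_n\ker T^n$ is dense in $X$ and
\[1\le\dim\ker(T-\mu)<\infty\quad\text{for all }\mu\in\D.\]
\end{enumerate}
In particular, every injective operator satisfying the Frequent Hypercyclicity Criterion has a frequently hypercyclic subspace.
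\end{corollary}

In Section~\ref{sec:exist}, we remove the Frequent Hypercyclicity Criterion from the theorem of Bonilla and Grosse-Erdmann. In Section~\ref{sec:structure}, we prove Theorem~\ref{thm:main}. The main step is a dichotomy, valid for every operator, concerning the orbits that tend to $0$.

In Section~\ref{sec:example}, we show that the case $m=0$ does occur: there is an invertible frequently hypercyclic operator on Hilbert space with no frequently hypercyclic subspace. So the assumption of positive measure in Corollary~\ref{cor:main} cannot be dropped.

The conditions of Theorem~\ref{thm:main} are necessary but not sufficient, and we do not obtain a characterization for all operators. In Section~\ref{sec:mult}, we do obtain one for the hypercyclic adjoint multipliers $M_\varphi^*$ of the Hardy and Bergman spaces. Such an operator has a frequently hypercyclic subspace if and only if
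\[\liminf_{|z|\to1}\frac{|\varphi(z)|-1}{1-|z|}<+\infty.\]

\section{Existence of frequently hypercyclic subspaces}\label{sec:exist}

We combine two known ideas. The first is to look for the subspace in the form $(I+R)M_0$ with $R$ small, as in Chan's approach to hypercyclic subspaces~\cite{Chan}. The second is that non-zero entire functions of $T$ preserve hypercyclic and frequently hypercyclic vectors (see~\cite{Bernal,SRV}). This allows us to build $R$ from a single orbit.

\begin{lemma}\label{lem:transfer}
Let $T\in L(X)$, let $f\in X$ and let $M_0$ be a closed infinite-dimensional subspace. Suppose that for each $x\in M_0$ there is $u\in X$ such that
\[\{n\ge0: T^nf\in V\text{ and }\|T^nx-u\|<\eps\}\]
has positive lower density for every non-empty open set $V$ and every $\eps>0$. Then $T$ has a frequently hypercyclic subspace.
\end{lemma}

\begin{proof}
The operator $T$ is hypercyclic, so $p(T)$ has dense range for every non-zero polynomial $p$ by~\cite{Bourdon}. Any non-zero entire function $g$ is the product of such a polynomial and an entire function with no zero on the spectrum of $T$. Hence $g(T)$ has dense range as well.

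Take a sequence $(x_j^*)_{j\ge0}$ in the unit ball of $X^*$ which separates the points of $X$, and set
\[g_x(z)=\frac{1}{2e^{\|T\|}\|f\|}\sum_{j\ge0}\frac{x_j^*(x)}{j!}z^j,\qquad Rx=g_x(T)f\qquad(x\in X).\]
The map $R$ is linear and $\|R\|\le1/2$, so $M=(I+R)M_0$ is closed and infinite-dimensional.

Let $x\in M_0\setminus\{0\}$, let $u$ be the associated vector, and let $U$ be a non-empty open set. Choose a non-empty open set $U'$ and $\eps>0$ with $U'+B(u,\eps)\subset U$. Since $g_x\ne0$, the open set $V=g_x(T)^{-1}(U')$ is non-empty. Whenever $T^nf\in V$ and $\|T^nx-u\|<\eps$, we have
\[T^n(x+Rx)=T^nx+g_x(T)T^nf\in U.\]
Thus $x+Rx$ is frequently hypercyclic.
\end{proof}

Let us call $T$ \emph{ergodic} if it has an invariant ergodic Borel probability measure with full support. Ergodic operators are frequently hypercyclic by Birkhoff's theorem. The Frequent Hypercyclicity Criterion implies ergodicity~\cite{MP}, so the next result contains Theorem~\ref{thm:M0}.

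\begin{theorem}\label{thm:exist}
Let $T\in L(X)$ and let $M_0$ be a closed infinite-dimensional subspace. In each of the following cases, $T$ has a frequently hypercyclic subspace:
\begin{enumerate}[\upshape (1)]
\item $T$ is frequently hypercyclic and $(T^nx)_{n\ge0}$ converges for every $x\in M_0$;
\item $T$ is ergodic and there is a set $A$ of positive lower density such that $T^nx\to0$ as $n\to\infty$ in $A$, for every $x\in M_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), Lemma~\ref{lem:transfer} applies with any frequently hypercyclic vector $f$ and with $u=\lim_nT^nx$.

In case (2), let $\nu$ be the ergodic measure. For $V$ in a countable basis of non-empty open sets and $L\ge0$, put $V_L=\bigcup_{j=0}^LT^{-j}(V)$. Birkhoff's theorem gives a vector $f$ such that $\{n:T^nf\in V_L\}$ has density $\nu(V_L)$ for all these $V$ and $L$.

Fix $V$. By ergodicity $\nu(V_L)\to1$, so we can fix $L$ such that $A'=\{n\in A:T^nf\in V_L\}$ has positive lower density. For $n\in A'$, choose $j(n)\in[0,L]$ with $T^{n+j(n)}f\in V$. The set $\{n+j(n):n\in A'\}$ has positive lower density, and for $x\in M_0$,
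\[\|T^{n+j(n)}x\|\le\max(1,\|T\|)^L\,\|T^nx\|\xrightarrow[n\to\infty]{n\in A'}0.\]
Lemma~\ref{lem:transfer} therefore applies with $u=0$.
\end{proof}

\begin{corollary}\label{cor:infmult}
If $T$ is frequently hypercyclic and $\dim\ker(T-\lambda)=\infty$ for some $\lambda\in\overline\D$, then $T$ has a frequently hypercyclic subspace.
\end{corollary}

\begin{proof}
Let $M_0=\ker(T-\lambda)$. If $|\lambda|<1$, we apply Theorem~\ref{thm:exist}(1) to $T$. If $|\lambda|=1$, we apply it to $\overline\lambda T$, which has the same frequently hypercyclic vectors as $T$ (see~\cite[Chapter~6]{BM}).
\end{proof}

\section{Operators without frequently hypercyclic subspaces}\label{sec:structure}

Given $T\in L(X)$, we let
\[Z=\{x\in X:T^nx\to0\}\quad\text{and}\quad\|x\|_Z=\sup_{n\ge0}\|T^nx\|.\]
The map $x\mapsto(T^nx)_n$ identifies $Z$ with a closed subspace of $c_0(X)$. Hence $Z$ is a Banach space, and $T$ acts on it as a contraction.

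The following dichotomy says that either $Z$ is large enough for Theorem~\ref{thm:exist}, or finitely many functionals control all the orbits in $Z$. As in~\cite{GLM}, the subspace is spanned by approximate eigenvectors. Here, however, we need to control their entire orbits. We achieve this by taking approximate eigenvectors for the norm of $Z$ and moving each of them to the point where its orbit is largest.

\begin{theorem}\label{thm:dichotomy}
For every $T\in L(X)$, at least one of the following holds:
\begin{enumerate}[\upshape (a)]
\item $Z$ contains a closed infinite-dimensional subspace of $X$;
\item there are $d\ge1$ and a continuous linear map $Q:X\to\C^d$ such that
\[\|x\|_Z\le\sup_{n\ge0}\|QT^nx\|_\infty\quad\text{for all }x\in Z.\]
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that (b) fails. Let $\mathcal G$ be the family of non-empty finite subsets of $X^*$, directed by inclusion. For $G\in\mathcal G$, let
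\[q_G(x)=\sup_{n\ge0}\max_{x^*\in G}|x^*(T^nx)|.\]
This is a continuous seminorm on $Z$, and $q_G(Tx)\le q_G(x)$. By assumption, for each $G$ there is $v_G\in Z$ with $q_G(v_G)<1=\|v_G\|_Z$.

\emph{Step 1.} We find $\lambda\in\overline\D$ such that, for every $\eps>0$, the set
\[S_\eps=\{x\in Z:\|x\|=\|x\|_Z=1,\ \|(T-\lambda)x\|_Z<\eps\}\]
has $0$ in its closure for the weak topology of $X$.

Let $Y$ be the closed subspace of $\ell^\infty(\mathcal G,Z)$ consisting of the nets $(y_G)$ such that $\lim_Gq_H(y_G)=0$ for every $H\in\mathcal G$. Let $Y_0\subset Y$ be the closed subspace of nets with $\lim_G\|y_G\|_Z=0$. The norm of $Y/Y_0$ is given by $\limsup_G\|y_G\|_Z$. If $t>0$ and $G\supset tH$, then $q_H(v_G)<1/t$. Thus $(v_G)\in Y\setminus Y_0$, and $Y/Y_0\ne\{0\}$.

The operator $T$ acts coordinatewise on $Y/Y_0$ as a contraction. Let $\lambda$ be a boundary point of the spectrum of this contraction. Then $|\lambda|\le1$ and $\lambda$ is an approximate eigenvalue. Given $\eps>0$, there is therefore $(y_G)\in Y$ with
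\[\limsup_G\|y_G\|_Z>1\quad\text{and}\quad\limsup_G\|(T-\lambda)y_G\|_Z<\eps.\]
For any $H\in\mathcal G$ and $\delta>0$, a suitable term $y$ of this net satisfies
\[\|y\|_Z\ge1,\qquad\|(T-\lambda)y\|_Z<\eps,\qquad q_H(y)<\delta.\]
As $T^ny\to0$, there is $p\ge0$ with $\|T^py\|=\|y\|_Z$. The vector $x=T^py/\|y\|_Z$ belongs to $S_\eps$, and $|x^*(x)|<\delta$ for all $x^*\in H$. This completes Step~1.

\emph{Step 2.} We recall the following form of Mazur's lemma (see~\cite[Section~1.5]{AK}). If a subset $S$ of the unit sphere has $0$ in its weak closure, if $F$ is a finite-dimensional subspace and if $\delta>0$, then some $x\in S$ satisfies $\|y\|\le(1+\delta)\|y+ax\|$ for all $y\in F$ and $a\in\C$.

Starting from $N_0=1$, we can thus choose in turn vectors $x_k$ and integers $N_k>N_{k-1}$, for $k\ge1$, so that:
\begin{enumerate}[(i)]
\item $x_k\in S_{\eps_k}$, where $\eps_k=2^{-k}/N_{k-1}$;
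\item $\|y\|\le(1+2^{-k})\|y+ax_k\|$ for all $y\in\operatorname{span}\{x_j:j<k\}$ and $a\in\C$;
\item $\sum_{j\le k}\|T^nx_j\|\le2^{-k}$ for all $n\ge N_k$.
\end{enumerate}
By (ii), $(x_k)$ is a normalized basic sequence in $X$. Let $M_0$ be its closed linear span. From the identity $T^n-\lambda^n=\sum_{i<n}\lambda^{n-1-i}T^i(T-\lambda)$ and (i), we get
\[\|T^nx_j-\lambda^nx_j\|\le n\|(T-\lambda)x_j\|_Z\le2^{-j}\quad\text{for }n\le N_{j-1}.\]
Let $x=\sum_ja_jx_j\in M_0$, so that $a_j\to0$, and let $N_{k-1}\le n<N_k$ with $k\ge2$. We use (iii) for the indices $j<k$, the equality $\|x_k\|_Z=1$ for $j=k$, and the last estimate for $j>k$. This gives
\[\|T^nx\|\le2^{-k+1}\sup_j|a_j|+|a_k|+\Big\|\sum_{j>k}a_jx_j\Big\|+2^{-k}\sup_j|a_j|.\]
The right-hand side tends to $0$ as $k\to\infty$. Hence $M_0\subset Z$, and (a) holds.
\end{proof}

In case (b), the action of $T$ on $Z$ is that of a backward shift of finite multiplicity on one of its invariant subspaces. We now draw the consequences for eigenvalues.

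\begin{proposition}\label{prop:module}
Let $T\in L(X)$ satisfy condition {\upshape(b)} of Theorem~\ref{thm:dichotomy}. Then there is an integer $m\ge0$ for which assertions {\upshape(1)} and {\upshape(2)} of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
Let $\tau$ be the backward shift on $c_0(\Z_+,\C^d)$ and let $\Phi x=(QT^nx)_{n\ge0}$. By (b), $\Phi$ is an isomorphism from $Z$ onto a closed subspace $W$ of $c_0(\Z_+,\C^d)$, and $\Phi T=\tau\Phi$.

Let $A^+$ be the Banach algebra of functions $\sum_{n\ge0}a_nz^n$ on $\overline\D$ with $\sum_n|a_n|<\infty$. We identify the dual of $c_0(\Z_+,\C^d)$ with $(A^+)^d$ by the pairing
\[\langle g,w\rangle=\sum_{n\ge0}\widehat g(n)\cdot w_n,\]
where $u\cdot v=\sum_iu_iv_i$. Since $\langle zg,w\rangle=\langle g,\tau w\rangle$, the annihilator $J$ of $W$ is an $A^+$-submodule of $(A^+)^d$.

\emph{Step 1: eigenvalues in $\D$.} For $\mu\in\D$, let $J(\mu)=\{g(\mu):g\in J\}\subset\C^d$. The kernel of $T-\mu$ lies in $Z$, and $\Phi$ maps it onto $W\cap\ker(\tau-\mu)$. The elements of $\ker(\tau-\mu)$ are the sequences $(\mu^nv)_n$ with $v\in\C^d$. By the Hahn--Banach theorem, such a sequence belongs to $W$ exactly when $g(\mu)\cdot v=0$ for all $g\in J$. Therefore
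\[\dim\ker(T-\mu)=d-\dim J(\mu).\]
Put $r=\max_{\mu\in\D}\dim J(\mu)$ and $m=d-r$. There are $g_1,\dots,g_r\in J$ such that some $r\times r$ minor $\Delta\in A^+$ of the matrix $(g_1,\dots,g_r)$ is not identically zero; if $r=0$, we take $\Delta=1$. As $\Delta$ is a non-zero element of the disc algebra, its zeros in $\D$ form a Blaschke set and its zeros in $\T$ form a null set. We have $\dim J(\mu)=r$ whenever $\Delta(\mu)\ne0$, and (1) follows.

\emph{Step 2: the generalized kernel.} Let $X_1$ be the closure of $\bigcup_n\ker T^n$ in $X$. For $x\in Z$, the series $\Delta(T)x=\sum_n\widehat\Delta(n)T^nx$ converges in $Z$. We claim that
\begin{equation}\label{eq:Delta}
\Delta(T)x\in X_1\quad\text{for all }x\in Z.
\end{equation}
Let $F_n$ be the finite-dimensional space of sequences supported in $\{0,\dots,n-1\}$, so that $\Phi(\ker T^n)=W\cap F_n$. Let $g\in(A^+)^d$ annihilate $W\cap F_n$ for every $n$.

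For a given $n$, the functional on $W+F_n$ which equals $0$ on $W$ and $g$ on $F_n$ is well defined and continuous. Extending it, we find $g'\in J$ with $g-g'\in z^n(A^+)^d$. By the definition of $r$, the minors of order $r+1$ of $(g_1,\dots,g_r,g')$ vanish identically. Those of $(g_1,\dots,g_r,g)$ therefore vanish to order at least $n$ at the origin. Since $n$ is arbitrary, they vanish identically too. (If $r=d$, there are no such minors.)

It follows that $g(\mu)$ is a linear combination of $g_1(\mu),\dots,g_r(\mu)$ whenever $\Delta(\mu)\ne0$. Cramer's rule then gives $\Delta g=\sum_{i=1}^rc_ig_i$ with $c_i\in A^+$, so that $\Delta g\in J$. Consequently, for $x\in Z$,
\[\langle g,\Phi(\Delta(T)x)\rangle=\langle\Delta g,\Phi x\rangle=0.\]
By the Hahn--Banach theorem, $\Phi(\Delta(T)x)$ lies in the closure of $\bigcup_n\Phi(\ker T^n)$. This proves~\eqref{eq:Delta}.

\emph{Step 3: eigenvalues in $\T$.} Let $E:\T\to X$ be a bounded Lebesgue measurable map with $TE(\lambda)=\lambda E(\lambda)$ for all $\lambda$. For $j\in\Z$, set
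\[y_j=\int_\T\lambda^jE(\lambda)\,d\lambda,\]
where $d\lambda$ denotes normalized Lebesgue measure. Then $T^ny_j=y_{j+n}$, so $y_j\in Z$ by the Riemann--Lebesgue lemma. For all $j\in\Z$ and $i\le r$, we obtain
\[\int_\T\lambda^j\,g_i(\lambda)\cdot QE(\lambda)\,d\lambda=\langle g_i,\Phi y_j\rangle=0,\qquad
\int_\T\lambda^j\Delta(\lambda)E(\lambda)\,d\lambda=\Delta(T)y_j\in X_1.\]
We apply the uniqueness theorem for Fourier coefficients, in $\C$ and in $X/X_1$, and recall that $\Delta\ne0$ almost everywhere. It follows that $g_i(\lambda)\cdot QE(\lambda)=0$ and $E(\lambda)\in X_1$ for almost every $\lambda$.

If moreover $QE=0$, then $\Phi y_j=0$ for all $j$, so all the $y_j$ vanish and $E=0$ almost everywhere. Applying this to $\mathbf 1_{\{QE=0\}}E$, we see that in general $QE\ne0$ almost everywhere on the set $\{E\ne0\}$.

Now let $P$ be the Borel set of pairs $(\lambda,x)\in\T\times X$ with $\|x\|=1$ and $Tx=\lambda x$ for which at least one of the conditions
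\begin{equation}\label{eq:three}
x\in X_1,\qquad Qx\ne0,\qquad g_i(\lambda)\cdot Qx=0\quad(i\le r)
\end{equation}
fails. By the theorems of Lusin and of Jankov and von Neumann~\cite{Kechris}, the projection $\Lambda$ of $P$ on $\T$ is Lebesgue measurable, and there is a Lebesgue measurable map $E:\Lambda\to X$ whose graph lies in $P$. Extend $E$ by $0$ outside $\Lambda$. What we have just proved shows that $\Lambda$ is a null set.

If $\lambda\notin\Lambda$ and $\Delta(\lambda)\ne0$, then by \eqref{eq:three} the space $\ker(T-\lambda)$ lies in $X_1$, and $Q$ maps it injectively into $\{v\in\C^d:g_i(\lambda)\cdot v=0\text{ for }i\le r\}$. This last space has dimension $d-r=m$, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The multiplicities are finite by Corollary~\ref{cor:infmult}. By Theorem~\ref{thm:exist}(1), condition (a) of Theorem~\ref{thm:dichotomy} fails. So (b) holds, and Proposition~\ref{prop:module} applies.
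\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Assume that $T$ has no frequently hypercyclic subspace, and let $m$ be given by Theorem~\ref{thm:main}. If the eigenvalues in $\T$ have positive measure, then $m\ge1$, so every point of $\D$ is an eigenvalue. This proves (1).

If $T$ satisfies the Frequent Hypercyclicity Criterion and $y\in X_0$, we use the standard eigenvector field
\[E(\lambda)=\sum_{n\ge0}\lambda^{-n}T^ny+\sum_{n\ge1}\lambda^nS^ny\qquad(\lambda\in\T).\]
By unconditional convergence, both series converge uniformly on $\T$. We have $TE(\lambda)=\lambda E(\lambda)$ and $\int_\T E(\lambda)\,d\lambda=y$. Taking $y\ne0$ shows that the eigenvalues in $\T$ have positive measure, so $m\ge1$. Moreover, $E(\lambda)$ lies in the closure of $\bigcup_n\ker T^n$ for almost every $\lambda$, and hence so does $y$. As $X_0$ is dense, (2) follows.
\end{proof}

\begin{example}
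A frequently hypercyclic bilateral shift on $\ell^p(\Z)$ is injective, and it satisfies the Frequent Hypercyclicity Criterion by~\cite{BR}. We thus recover the theorem of B\`es and Menet~\cite{BesMenet} that it has a frequently hypercyclic subspace. Injectivity is also automatic for the operators of a $C_0$-group or of an analytic semigroup, and for non-zero weighted composition operators with non-constant symbol on Banach spaces of holomorphic functions on a planar domain. In all these classes, the Frequent Hypercyclicity Criterion alone yields a frequently hypercyclic subspace. \hfill\ensuremath{\square}
\end{example}

\section{An invertible operator without frequently hypercyclic subspaces}\label{sec:example}

Our non-existence results rest on a consequence of Baire's theorem: a closed infinite-dimensional subspace is never contained in a countable union of compact sets. So $T$ has no frequently hypercyclic subspace if its frequently hypercyclic vectors lie in such a union.

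To prove ergodicity, we use the following result of Bayart and Grivaux.

\begin{theorem}[\cite{BG}]\label{thm:BG}
Let $T$ be an operator on a separable complex Hilbert space. Suppose that there is a probability measure $\sigma$ on $\T$ without atoms such that $\bigcup_{\lambda\in\Lambda}\ker(T-\lambda)$ spans a dense subspace whenever $\sigma(\Lambda)=1$. Then $T$ is ergodic.
\end{theorem}

\begin{theorem}\label{thm:example}
There is an invertible ergodic operator on Hilbert space which has a hypercyclic subspace and whose frequently hypercyclic vectors lie in a countable union of compact sets. In particular, it has no frequently hypercyclic subspace.
\end{theorem}

\begin{proof}
Let $H$ be the Hilbert space with an orthonormal basis $(e_S)$ indexed by the finite subsets $S$ of $\N=\{1,2,\dots\}$. We write $[k]=\{1,\dots,k\}$ and $\max\emptyset=0$.

\emph{Step 1: the construction.} Let $\mathcal P_k$ be the set of polynomials
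\[P(z_1,\dots,z_k)=\sum_{S\subset[k]}c_S\prod_{j\in S}(z_j-1)\quad\text{with}\quad\max_S|c_S|=1.\]
This set is compact in $C(\T^k)$, and each of its elements vanishes only on a null subset of $\T^k$. Let $\chi_\eps$ be the continuous function equal to $1$ on $[0,\eps]$, equal to $0$ on $[2\eps,\infty)$ and affine in between. By Dini's theorem, there is $\eps_k\in(0,1)$ such that
\begin{equation}\label{eq:small}
\int_{\T^k}\chi_{\eps_k}(|P|)<\frac1{2k}\quad\text{for all }P\in\mathcal P_k,
\end{equation}
the measure being normalized. We put $\eta_k=4^{-k}\eps_k$ and $\eta_S=\prod_{k\in S}\eta_k$.

Given $\mu_k=e^{2\pi i\theta_k}$, define $T_k\in L(H)$ by
\[T_ke_S=e_S\quad\text{if }k\notin S,\qquad T_ke_S=\mu_ke_S+\frac{\mu_k-1}{\eta_k}e_{S\setminus\{k\}}\quad\text{if }k\in S.\]
These operators commute, $T_k^n$ is given by the same formulas with $\mu_k^n$ in place of $\mu_k$, and $\|T_k-I\|\le2|\mu_k-1|/\eta_k$. Let $R_0=I$ and $R_k=T_1\cdots T_k$.

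Starting from $\theta_0=1$ and $N_0=1$, we choose in turn $\theta_k$ and $N_k>N_{k-1}$ so that:
\begin{enumerate}[(i)]
\item $0<\theta_k<\theta_{k-1}/3$, and $1,\theta_1,\dots,\theta_k$ are rationally independent;
\item $\|T_k-I\|\le2^{-k}$, and $\|R_k^n-R_{k-1}^n\|\le2^{-k}$ for $n\le N_{k-1}$;
\item $\#\{0\le n\le N_k:|P(\mu_1^n,\dots,\mu_k^n)|\le\eps_k\}<N_k/k$ for all $P\in\mathcal P_k$.
\end{enumerate}
Condition (ii) holds as soon as $\theta_k$ is small enough. Condition (iii) holds for $N_k$ large, by \eqref{eq:small} and Weyl's equidistribution theorem, in which the convergence is uniform on compact subsets of $C(\T^k)$. By (ii), $R_k$ converges in norm to an invertible operator $T$, and
\begin{equation}\label{eq:approx}
\|T^n-R_k^n\|\le1\quad\text{for }n\le N_k.
\end{equation}

\emph{Step 2: $T$ is ergodic and has a hypercyclic subspace.} For $\omega\subset\N$, let
\[E(\omega)=\sum_{S\subset\omega}\eta_Se_S,\qquad\lambda(\omega)=\prod_{k\in\omega}\mu_k.\]
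Grouping the terms $S$ and $S\cup\{k\}$, we see that $T_kE(\omega)=\mu_kE(\omega)$ if $k\in\omega$. Otherwise $T_kE(\omega)=E(\omega)$. Hence $TE(\omega)=\lambda(\omega)E(\omega)$.

Since $\sum_S\eta_S^2<\infty$, the map $E$ is continuous on the Cantor set $\{0,1\}^\N$. The vectors $E(\omega)$ with $\omega$ finite have the same linear span as the basis $(e_S)$. The map $\lambda$ is continuous, and it is injective by (i), so the image $\sigma$ of the coin-tossing measure under $\lambda$ has no atoms. Sets of full coin-tossing measure are dense in the Cantor set. Theorem~\ref{thm:BG} thus shows that $T$ is ergodic.

Suppose that $\sigma_e(T)\cap\overline\D=\emptyset$. As $T$ is invertible, $T-I$ is then Fredholm of index $0$. It has dense range because $T$ is hypercyclic, so it is injective. This contradicts $Te_\emptyset=e_\emptyset$. By Theorem~\ref{thm:GLM}, $T$ has a hypercyclic subspace.

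\emph{Step 3: the frequently hypercyclic vectors.} Let $x=\sum_Sx_Se_S$ be frequently hypercyclic. If $k$ is large, there are at least $N_k/k$ integers $n\le N_k$ with $\|T^nx\|\le1$. For each of them, \eqref{eq:approx} gives
\[\Big|\sum_{S\subset[k]}\frac{x_S}{\eta_S}\prod_{j\in S}(\mu_j^n-1)\Big|=|\langle R_k^nx,e_\emptyset\rangle|\le1+\|x\|.\]
Comparing with (iii), we get $\max_{S\subset[k]}|x_S|/\eta_S\le(1+\|x\|)/\eps_k$. If $\max S=k$, then $\eta_S\le\eta_k$, and so $|x_S|\le(1+\|x\|)4^{-k}$. Thus $x$ belongs to an integer multiple of the set
\[\{y\in H:|y_S|\le4^{-\max S}\text{ for all }S\}.\]
This set is compact, since $\sum_S16^{-\max S}<\infty$.
\end{proof}

\section{Adjoint multipliers}\label{sec:mult}

For $s\ge1$, let $\mathcal H_s$ be the Hilbert space of holomorphic functions on $\D$ with reproducing kernel $(1-\overline wz)^{-s}$. Thus $\mathcal H_1$ is the Hardy space $H^2$, and the other $\mathcal H_s$ are the standard weighted Bergman spaces. If $(1-t)^{-s}=\sum_\nu\gamma_\nu t^\nu$, the monomials form an orthogonal basis and $\|z^\nu\|^2=1/\gamma_\nu\le1$. In particular, $\|h\|\le\|h\|_{H^2}$ for all $h\in H^2$.

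We use the following standard facts (see~\cite{Zhu}). For $\varphi\in H^\infty$, the multiplication operator $M_\varphi$ has norm $\|\varphi\|_\infty$, and it is unitarily equivalent to $M_{\varphi\circ\psi}$ for every automorphism $\psi$ of $\D$. The normalized kernels $e_w$ satisfy $M_\varphi^*e_w=\overline{\varphi(w)}e_w$ and tend weakly to $0$ as $|w|\to1$.

Let $\varphi$ be non-constant. Godefroy and Shapiro~\cite{GS} proved that $M_\varphi^*$ is hypercyclic if and only if $\varphi(\D)$ meets $\T$. In that case it is even ergodic~\cite{BG}. Indeed, Theorem~\ref{thm:BG} applies to the normalized arc length on the open subset $\{\overline{\varphi(w)}:w\in\D\}\cap\T$ of $\T$, because uncountably many kernels always span a dense subspace.

The essential spectrum of $M_\varphi$ is the set of cluster values of $\varphi$ at the boundary. By Theorem~\ref{thm:GLM}, a hypercyclic $M_\varphi^*$ therefore has a hypercyclic subspace exactly when $\liminf_{|z|\to1}|\varphi(z)|\le1$ (compare~\cite{Lishanskii}). For frequently hypercyclic subspaces, the speed of approach matters.

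\begin{theorem}\label{thm:mult}
Let $s\ge1$, let $\varphi\in H^\infty$ be non-constant with $\varphi(\D)\cap\T\ne\emptyset$, and let $T=M_\varphi^*$ act on $\mathcal H_s$. The following assertions are equivalent:
\begin{enumerate}[\upshape (1)]
\item $T$ has a frequently hypercyclic subspace;
\item the Taylor series of some frequently hypercyclic vector has radius of convergence equal to $1$;
\item $\displaystyle\liminf_{|z|\to1}\frac{|\varphi(z)|-1}{1-|z|}<+\infty$.
\end{enumerate}
\end{theorem}

The delicate case is that in which $|\varphi|\ge1$ on some annulus $r_0<|z|<1$. Then $\varphi$ has finitely many zeros, and we can write
\begin{equation}\label{eq:factor}
\varphi=BF,\qquad |F|\ge1\text{ on }\D,\qquad 1-C_B(1-|z|)\le|B(z)|\le1,
\end{equation}
where $B$ is a finite Blaschke product, $F\in H^\infty$ and $C_B>0$ is a constant. The bound on $F$ comes from the maximum principle for $1/F$. The product $B$ is not constant, since $|\varphi|<1$ somewhere. If $F$ is not constant, the Julia--Carath\'eodory theorem shows that (3) holds exactly when the self-map $1/F$ of $\D$ has a finite angular derivative at some point of $\T$.

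We begin with a sufficient condition in Hilbert space. The set $A$ in its proof is of the type used in~\cite[Example~3.3]{Menet}.

\begin{lemma}\label{lem:finite}
Let $T$ be an ergodic operator on a Hilbert space. Suppose that there are an integer $K\ge2$, integers $k_l\to\infty$ and a sequence $(x_l)$ with no convergent subsequence such that
\[\|T^nx_l\|\le1\quad\text{for }0\le n\le k_l,\qquad T^{Kk_l}x_l=0.\]
Then $T$ has a frequently hypercyclic subspace.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $(x_l)$ converges weakly, that $\|x_l-x_{l'}\|\ge\eta>0$ for $l\ne l'$, and that $k_{l+1}\ge2Kk_l$. The set $A=\Z_+\setminus\bigcup_l(k_l,Kk_l)$ contains all the integers of the intervals $[Kk_{l-1},k_l]$, and $Kk_{l-1}\le k_l/2$. Its lower density is thus at least $1/(2K)$.

The vectors $u_l=x_{2l}-x_{2l-1}$ tend weakly to $0$, and each of them is annihilated by a power of $T$. They satisfy $\|u_l\|\ge\eta$ and $\|T^nu_l\|\le2$ for all $n\in A$. After taking a subsequence of $(u_l)$, we have
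\[|\langle T^nu_i,T^nu_j\rangle|\le\eta^22^{-i-j}\quad\text{for all }i<j\text{ and }n\ge0,\]
because only finitely many conditions on $u_j$ are involved at each step. Since $(\sum_i2^{-i}|a_i|)^2\le\frac13\sum_i|a_i|^2$, every finite sum $u=\sum_ia_iu_i$ satisfies
\[\|u\|^2\ge\frac{2\eta^2}3\sum_i|a_i|^2\quad\text{and}\quad\|T^nu\|^2\le\Big(4+\frac{\eta^2}3\Big)\sum_i|a_i|^2\quad(n\in A).\]
So the closed span $M_0$ of the $u_i$ is infinite-dimensional, and the operators $T^n$, $n\in A$, are uniformly bounded on $M_0$. They tend to $0$ on a dense subspace of $M_0$, hence pointwise on $M_0$. We conclude by Theorem~\ref{thm:exist}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
$(1)\Rightarrow(2)$. Every function whose Taylor series has radius of convergence greater than $1$ lies in one of the compact sets
\[\{x\in\mathcal H_s:|\widehat x(\nu)|\le p(1-1/p)^\nu\text{ for all }\nu\ge0\},\qquad p=2,3,\dots\]
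These sets cannot cover a closed infinite-dimensional subspace.

\smallskip
$(2)\Rightarrow(3)$. Suppose that (3) fails. Then $|\varphi|>1$ near $\T$, and we have the factorization~\eqref{eq:factor}. Let $x$ be a frequently hypercyclic vector, and let $n_1<n_2<\cdots$ enumerate the set $\{n\ge1:\|T^nx\|\le1\}$. This set has positive lower density, so there is $K\ge1$ with $n_{j+1}\le Kn_j$ for all $j\ge1$. We put $n_0=0$ and $m_j=n_{j+1}-n_j$.

For $r<1$, let $b=\min_{|z|=r}|B(z)|$ and $c=\min_{|z|=r}|F(z)|$. We have $b\ge1-C_B(1-r)$. Since $|F|\ge|\varphi|$ and (3) fails, $(c-1)/(1-r)\to\infty$ as $r\to1$. We can therefore fix $r<1$, larger than the moduli of the zeros of $B$, such that
\[\theta:=b^Kc>1.\]
We denote by $I(h)$ the quadratic mean of a function $h$ on the circle $|z|=r$.

Let $h$ be a polynomial. Starting from $h_0=h$, we divide successively by the powers $\varphi^{m_j}$. Suppose that $h_j\in H^2$ has been defined, and let $\sum_{\nu\in\Z}a_\nu z^\nu$ be the Laurent expansion of $h_j/B^{m_j}$ on $r\le|z|<1$. It is also the Fourier series of the boundary function of $h_j/B^{m_j}$, so that
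\[\sum_{\nu\in\Z}|a_\nu|^2=\|h_j\|_{H^2}^2\quad\text{and}\quad\sum_{\nu\in\Z}|a_\nu|^2r^{2\nu}\le b^{-2m_j}I(h_j)^2.\]
Set
\[u_j=\sum_{\nu\ge0}a_\nu z^\nu,\qquad h_{j+1}=u_j/F^{m_j},\qquad\rho_j=h_j-B^{m_j}u_j.\]
These functions belong to $H^2$, and $h_j=\rho_j+\varphi^{m_j}h_{j+1}$. Moreover, $\|\rho_j\|_{H^2}^2=\sum_{\nu<0}|a_\nu|^2\le\sum_{\nu<0}|a_\nu|^2r^{2\nu}$. Hence
\[\|h_{j+1}\|_{H^2}\le\|h_j\|_{H^2},\qquad I(h_{j+1})\le(bc)^{-m_j}I(h_j),\qquad\|\rho_j\|_{H^2}\le b^{-m_j}I(h_j).\]
By induction $I(h_j)\le(bc)^{-n_j}I(h)$. As $b\le1$, we deduce that for $j\ge1$,
\[\|\rho_j\|_{H^2}\le b^{-n_{j+1}}c^{-n_j}I(h)\le\theta^{-n_j}I(h).\]

For every $L\ge1$, we have $h=\sum_{j<L}\varphi^{n_j}\rho_j+\varphi^{n_L}h_L$. Taking the inner product with $x$ in $\mathcal H_s$ gives
\begin{align*}
|\langle h,x\rangle|&\le\sum_{j<L}|\langle\rho_j,T^{n_j}x\rangle|+|\langle h_L,T^{n_L}x\rangle|\\
&\le\Big(b^{-n_1}\|x\|+\sum_{j\ge1}\theta^{-n_j}\Big)I(h)+\|h\|_{H^2}\|T^{n_L}x\|.
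\end{align*}
Since $x$ is hypercyclic, $\liminf_L\|T^{n_L}x\|=0$. Thus $|\langle h,x\rangle|\le CI(h)$, with $C$ independent of $h$. For $h=z^\nu$, this reads $|\widehat x(\nu)|\le C\gamma_\nu r^\nu$. The radius of convergence of $x$ is therefore at least $1/r$, and (2) fails.

\smallskip
$(3)\Rightarrow(1)$. Suppose first that there are points $w_l$ with $|w_l|\to1$ and $|\varphi(w_l)|<1$. The unit vectors $e_{w_l}$ tend weakly to $0$, so after extraction they are equivalent to the canonical basis of $\ell^2$. On their closed span, $T$ is diagonal with eigenvalues in $\D$, and $T^n$ tends pointwise to $0$. Theorem~\ref{thm:exist}(1) applies.

Otherwise $|\varphi|\ge1$ near $\T$, and we have the factorization~\eqref{eq:factor}. Assertions (1) and (3) are unchanged if $\varphi$ is composed with an automorphism of $\D$, so we may assume that $B(0)=0$. By (3) and \eqref{eq:factor}, there are $C>0$ and points $w_l$ with $|w_l|\to1$ such that
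\[|F(w_l)|\le1+C(1-|w_l|).\]
Let $k_l=\lceil1/(1-|w_l|)\rceil$. Then $1\le k_l(1-|w_l|)\le2$, whence
\[|F(w_l)|^{-k_l}\ge\eta:=e^{-2C}.\]
Fix an integer $K\ge2$ with $2^se^{-K}\le\eta^2/4$, and let $y_l$ be the orthogonal projection of $e_{w_l}$ on the polynomials of degree less than $Kk_l$. We have $\|y_l\|\le1$, and $T^{Kk_l}y_l=0$ because $\varphi(0)=0$. Furthermore,
\[\|e_{w_l}-y_l\|^2=(1-|w_l|^2)^s\sum_{\nu\ge Kk_l}\gamma_\nu|w_l|^{2\nu}\le\frac{(1-|w_l|^2)^s}{(1-|w_l|)^s}\,|w_l|^{Kk_l}\le2^se^{-K}\le\frac{\eta^2}4.\]

The operator $G=M_{1/F}^*$ is a contraction commuting with $T$, and $TG=M_B^*$ is also a contraction. Let $x_l=G^{k_l}y_l$. Then $T^{Kk_l}x_l=0$, and for $0\le n\le k_l$,
\[\|T^nx_l\|=\|(TG)^nG^{k_l-n}y_l\|\le1.\]
Finally,
\[|\langle x_l,e_{w_l}\rangle|\ge|\langle G^{k_l}e_{w_l},e_{w_l}\rangle|-\|e_{w_l}-y_l\|\ge|F(w_l)|^{-k_l}-\frac\eta2\ge\frac\eta2.\]
As $(e_{w_l})$ tends weakly to $0$, the sequence $(x_l)$ has no convergent subsequence. Lemma~\ref{lem:finite} completes the proof.
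\end{proof}

\begin{example}
For an integer $m\ge1$ and $0<a\le1$, let
\[\varphi(z)=z^m\exp\big((1-z)^a\big).\]
The set $\varphi(\D)$ meets $\T$, and $\liminf_{|z|\to1}|\varphi(z)|=1$. So $M_\varphi^*$ is frequently hypercyclic and has a hypercyclic subspace. By Rouch\'e's theorem, every point of $\D$ is an eigenvalue of multiplicity $m$.

If $a=1$, condition (3) of Theorem~\ref{thm:mult} holds along the radius $[0,1)$, and there is a frequently hypercyclic subspace. If $a<1$, then
\[\operatorname{Re}(1-z)^a\ge\cos(a\pi/2)\,(1-|z|)^a,\]
and there is none. Together with Theorem~\ref{thm:example}, this shows that every integer $m\ge0$ occurs in Theorem~\ref{thm:main}, even among operators with a hypercyclic subspace. \hfill\ensuremath{\square}
\end{example}

Theorem~\ref{thm:main} needs no assumption beyond frequent hypercyclicity, because it only relies on orbits converging along the full sequence of integers. When the convergence takes place along a set of positive lower density, we had to assume ergodicity, and we do not know whether this is necessary.\\

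\noindent\textbf{Question}: Does Theorem~\ref{thm:exist}(2) remain true for every frequently hypercyclic operator?

\begin{thebibliography}{99}

\bibitem{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach space theory}, Springer, New York, 2006.

\bibitem{Barbosa} A. Barbosa, \emph{On the criterion for hypercyclic subspaces}, preprint (2026), arXiv:2612.05891.

\bibitem{BEM} F. Bayart, R. Ernst and Q. Menet, \emph{Non-existence of frequently hypercyclic subspaces for $P(D)$}, Israel J. Math. \textbf{214} (2016), 149--166.

\bibitem{BG} F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5083--5117.

\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge University Press, Cambridge, 2009.

\bibitem{BR} F. Bayart and I. Z. Ruzsa, \emph{Difference sets and frequently hypercyclic weighted shifts}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 691--709.

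\bibitem{Bernal} L. Bernal-Gonz\'alez, \emph{Universal images of universal elements}, Studia Math. \textbf{138} (2000), 241--250.

\bibitem{BesMenet} J. B\`es and Q. Menet, \emph{Existence of common and upper frequently hypercyclic subspaces}, J. Math. Anal. Appl. \textbf{432} (2015), 10--37.

\bibitem{BGE07} A. Bonilla and K.-G. Grosse-Erdmann, \emph{Frequently hypercyclic operators and vectors}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 383--404.

\bibitem{BGE12} A. Bonilla and K.-G. Grosse-Erdmann, \emph{Frequently hypercyclic subspaces}, Monatsh. Math. \textbf{168} (2012), 305--320.

\bibitem{Bourdon} P. S. Bourdon, \emph{Invariant manifolds of hypercyclic vectors}, Proc. Amer. Math. Soc. \textbf{118} (1993), 845--847.

\bibitem{SRV} F. Carvalho Silva, G. Ribeiro and R. Var\~ao, \emph{Extension of hypercyclic and frequently hypercyclic subspaces}, preprint (2026), arXiv:2606.18252.

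\bibitem{Chan} K. C. Chan, \emph{Hypercyclicity of the operator algebra for a separable Hilbert space}, J. Operator Theory \textbf{42} (1999), 231--244.

\bibitem{GS} G. Godefroy and J. H. Shapiro, \emph{Operators with dense, invariant, cyclic vector manifolds}, J. Funct. Anal. \textbf{98} (1991), 229--269.

\bibitem{GLM} M. Gonz\'alez, F. Le\'on-Saavedra and A. Montes-Rodr\'iguez, \emph{Semi-Fredholm theory: hypercyclic and supercyclic subspaces}, Proc. London Math. Soc. (3) \textbf{81} (2000), 169--189.

\bibitem{GP} K.-G. Grosse-Erdmann and A. Peris, \emph{Linear chaos}, Springer, London, 2011.

\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, New York, 1995.

\bibitem{Lishanskii} A. Lishanskii, \emph{A class of Toeplitz operators with hypercyclic subspaces}, arXiv:1309.7627.

\bibitem{Menet} Q. Menet, \emph{Existence and non-existence of frequently hypercyclic subspaces for weighted shifts}, Proc. Amer. Math. Soc. \textbf{143} (2015), 2469--2477; arXiv:1308.3789.

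\bibitem{MP} M. Murillo-Arcila and A. Peris, \emph{Strong mixing measures for linear operators and frequent hypercyclicity}, J. Math. Anal. Appl. \textbf{398} (2013), 462--465.

\bibitem{Zhu} K. Zhu, \emph{Operator theory in function spaces}, 2nd ed., American Mathematical Society, Providence, RI, 2007.

\end{thebibliography}

\end{document}
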